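# A sum-of-squares proof of the Gan–Li Noetherianity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan and Li proved that, over a field of characteristic zero, finitely generated modules over a locally finite EI category of type $A_\infty$ are Noetherian, provided the category satisfies their transitivity and bijectivity conditions. We give a short proof of the full theorem that uses no representation theory. It rests on two facts: any $d+1$ vectors in $\mathbb C^d$ are linearly dependent, and a sum of squared absolute values vanishes only if every term does.

## 1. The theorem

Let $C$ be a skeletal category with objects $0,1,2,\dots$ and finite morphism sets $C(i,j)$, in which each $G_j=C(j,j)$ is a group. A morphism is *unfactorizable* if it is neither an isomorphism nor a composite of two non-isomorphisms. Assume that $C$ has *type $A_\infty$*, meaning that an unfactorizable morphism $i\to j$ exists exactly when $j=i+1$.

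Then $C(i,j)$ is empty for $i>j$, since otherwise $i$ and $j$ would be isomorphic. By induction on $j-i$, every morphism $i\to j$ with $i<j$ is a composite $i\to i+1\to\cdots\to j$.

Choose $\alpha_j\in C(j,j+1)$ for each $j$. Put $\alpha_{i,j}=\alpha_{j-1}\cdots\alpha_i$, with $\alpha_{i,i}$ the identity, and let $H_{i,j}\le G_j$ be the stabilizer of $\alpha_{i,j}$. Gan and Li's conditions are the following.

* **(T) Transitivity.** For every $j$, the group $G_{j+1}$ acts transitively on $C(j,j+1)$.
* **(B) Bijectivity.** For every $i$ and all sufficiently large $j$, the map $t\mapsto\alpha_jt$ induces a bijection
$$H_{i,j}\backslash C(i,j)\longrightarrow H_{i,j+1}\backslash C(i,j+1).$$

For a field $k$, a *$kC$-module* $V$ is a functor $j\mapsto V_j$ from $C$ to $k$-vector spaces. Elements of $V_j$ have *degree* $j$. A module is *Noetherian* if all its submodules are finitely generated.

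**Theorem** (Gan–Li [GL, Theorem 3.7]). *If $C$ satisfies (T) and (B), and $k$ is any field of characteristic $0$, then every finitely generated $kC$-module is Noetherian.*

### Previous work

For the category FI of finite sets and injections, the theorem is due to Snowden [Sn] and to Church, Ellenberg and Farb [CEF]. Noetherianity over arbitrary Noetherian rings was proved for FI in [CEFN], and for VI (finite vector spaces and linear injections) and other categories in [PS, SS]. Gadish [Ga] treats "categories of FI type" over $\mathbb C$. These results use structure that the theorem does not assume, such as shift functors, well-quasi-orders, or pullbacks and weak pushouts.

Recently Yang, Bojańczyk and Klin [YBK, Theorem 5.4] used bounds on orbit counts to prove that certain permutation modules have finite length in characteristic $0$. Orbit counts alone do not imply the theorem above (see Remark 3).

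The simplest proof of the full theorem that I know in the literature is the original one. Gan and Li report that Putman found a similar proof for FI and VI. After reducing to the modules $M(i)=kC(i,-)$, their proof has five stages.

1. Composition with $\alpha_j$ is shown to be eventually injective on $C(i,j)$ [GL, Lemma 3.6].
2. Normalized orbit sums are used to build linear bijections between the Hecke algebras $\operatorname{End}_{kG_j}(M(i)_j)$ for successive large $j$.
3. Two averaging identities show that these bijections respect the subspaces $\operatorname{Hom}_{kG_j}(M(i)_j,X_j)$ for each submodule $X$ [GL, Lemmas 4.1, 4.3, 4.6].
4. Maschke's theorem shows that these subspaces detect proper inclusions.
5. An alternating chain of inclusions and injections contradicts a dimension bound [GL, Proposition 4.10].

### What is new

The contribution of this paper is the proof. To each element $x$ of large degree we attach one vector $[x,x]$ in a fixed finite-dimensional space. This vector does not change when $x$ is pushed to a higher degree. A linear relation among such vectors forces one of the elements to lie in the submodule generated by the others.

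The five stages above are thereby replaced by one identity, equation (1), and one linear dependence. The proof uses no Hom spaces, coinvariants, invariant complements or semisimplicity, and it does not need any morphism to act injectively. It quotes no result from [GL] or from the other references.

Several ingredients are borrowed. The reduction to $M(i)$ and the use of the stable number of orbits as a bound are as in [GL]. The vector $[x,x]$ is an unnormalized version of Delsarte's inner distribution [De]. Summing a Hermitian form over a finite group is the classical unitary trick, and passing from $k$ to $\mathbb C$ is the elementary case of the Lefschetz principle. I have not seen the lemma below used to prove Noetherianity.

## 2. The proof

Let a finite group $G$ act on a finite set $S$. Let $\Omega$ be the set of $G$-orbits on $S\times S$, and write $[s,t]\in\Omega$ for the orbit of $(s,t)$. Extend this bracket sesquilinearly to the vector space $\mathbb CS$ with basis $S$:
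$$\Big[\sum_s v_s\,s,\ \sum_t w_t\,t\Big]=\sum_{s,t}v_s\overline{w_t}\,[s,t]\ \in\ \mathbb C\Omega .$$

**Lemma.** *Let $x,y_1,\dots,y_r\in\mathbb CS$, where $r\ge0$. If $[x,x]$ is a linear combination of the $[y_m,y_m]$, then $x$ is a linear combination of the translates $gy_m$ with $g\in G$.*

*Proof.* Let $\lambda$ be a linear functional on $\mathbb CS$ that kills every $gy_m$. It suffices to show that $\lambda(x)=0$. The number $\sum_{g\in G}\lambda(gs)\overline{\lambda(gt)}$ depends only on the orbit $[s,t]$, so it defines a linear functional $L$ on $\mathbb C\Omega$. For every $v\in\mathbb CS$, expanding gives
$$L([v,v])=\sum_{g\in G}|\lambda(gv)|^2. \tag{1}$$
Thus $L$ kills every $[y_m,y_m]$, and hence kills $[x,x]$. By (1) again, $\lambda(x)=0$. ∎

**Proof of the theorem.** A finitely generated module is a quotient of a finite direct sum of modules $M(i)=kC(i,-)$, one for each homogeneous generator. Finite direct sums and quotients of Noetherian modules are Noetherian, so it suffices to treat a single $M(i)$. Fix $i$, and write $S_j=C(i,j)$ and $a_j=\alpha_{i,j}$, so that $M(i)_j=kS_j$.

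*Step 1: restate the hypotheses in terms of pairs.* We have $S_j=G_ja_j$ for all $j\ge i$. This is clear for $j=i$, and by induction and (T),
$$S_{j+1}=C(j,j+1)\,S_j=C(j,j+1)\,a_j=G_{j+1}a_{j+1}.$$
So each $G_j$-orbit on $S_j\times S_j$ contains a pair $(a_j,t)$, with $t$ unique up to $H_{i,j}$.

By (T) we have $\alpha_jG_j\subseteq G_{j+1}\alpha_j$, so $(s,t)\mapsto(\alpha_js,\alpha_jt)$ induces a map on orbits. It sends $(a_j,t)$ to $(a_{j+1},\alpha_jt)$. Hence (B) says that this map on orbits is bijective for all $j\ge N$, for some $N\ge i$.

Use these bijections to identify the orbit sets for all $j\ge N$ with one finite set $\Omega$, and put $d=|\Omega|$. Then
$$[\alpha_jv,\alpha_jw]=[v,w]\qquad(v,w\in\mathbb CS_j,\ j\ge N), \tag{2}$$
because both sides are sesquilinear and agree on basis vectors.

*Step 2: choose $d+1$ elements.* Suppose that a submodule $X\subseteq M(i)$ is not finitely generated. Each $X_j$ is finite-dimensional, so $X$ is not generated in bounded degree. We can therefore choose $x_0,\dots,x_d$, of degrees $N\le j_0\le\dots\le j_d$, such that
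$$x_n\notin\operatorname{span}\{\beta x_m:\ m<n,\ \beta\in C(j_m,j_n)\}\qquad(0\le n\le d). \tag{3}$$

We show that (3) is impossible. The coefficients of $x_0,\dots,x_d$ lie in a finitely generated extension $F$ of $\mathbb Q$, and any such field embeds in $\mathbb C$. Condition (3) compares ranks of matrices over $F$, and rank is unchanged by field extension. So we may assume $k=\mathbb C$.

*Step 3: take a linear dependence.* The $d+1$ vectors $[x_n,x_n]$ lie in the $d$-dimensional space $\mathbb C\Omega$. So some $[x_n,x_n]$ is a linear combination, possibly empty, of the $[x_m,x_m]$ with $m<n$.

For $m<n$, put $y_m=\alpha_{j_m,j_n}x_m\in\mathbb CS_{j_n}$. By (2), $[y_m,y_m]=[x_m,x_m]$. By the Lemma, $x_n$ is a linear combination of the vectors $gy_m$ with $g\in G_{j_n}$ and $m<n$. This contradicts (3). ∎

## 3. Remarks

These remarks are not needed for the proof.

**1. An example.** For FI and $i=1$ we have $M(1)_j=\mathbb C^j$. For $j\ge 2$ there are two orbits on pairs, equal and unequal, and
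$$[x,x]=\Big(\|x\|^2,\ \big|\textstyle\sum_s x_s\big|^2-\|x\|^2\Big).$$
Equation (2) says that appending a zero coordinate does not change this vector. If the coordinates of $x$ sum to zero, then $[x,x]$ is a multiple of $(1,-1)$. The Lemma thus recovers the fact that $e_1-e_2$ generates all such $x$.

**2. A uniform bound.** Every submodule $X\subseteq M(i)$ is generated by its components of degree less than $N$ together with at most $d$ further homogeneous elements. To see this, start with those components and repeatedly adjoin an element of $X$ of least degree that is not yet generated. If this could be done $d+1$ times, the adjoined elements would satisfy (3).

**3. Counting orbits is not enough.** Condition (B) cannot be weakened to boundedness of the number of orbits.

Let $T_j$ be a set of size $2^j$, divided into two equal blocks when $j\ge1$. Let $G_j$ consist of the permutations preserving this partition, with $G_0$ trivial. For $i<j$, let $C(i,j)$ consist of the injections of $T_i$ into a single block of $T_j$. This category has type $A_\infty$ and satisfies (T).

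The orbit of a pair $(s,t)\in C(i,j)^2$ with $i<j$ is determined by whether $s$ and $t$ land in the same block, together with the set $\{(a,b):s(a)=t(b)\}$. So for fixed $i$ the number of orbits is bounded.

However, the submodule of $M(0)$ consisting of vectors with coefficient sum zero is not finitely generated. In each degree $j\ge1$, everything generated by its elements of lower degree has sum zero on each block. The difference of two points in different blocks does not.
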